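# Exact Wavefront Synthesis for Diagonal Reconfigurable Intelligent Surfaces with Two Elements per Propagating Mode

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper determines how many individually loaded, lossless elements a periodic surface needs in order to convert a given incident wave into an arbitrary reflected wave of the same power. For metagratings with $D$ propagating orders, a parameter count and numerical examples have suggested that $2D$ elements per period are enough. We first prove this rule for a single layer of equally spaced wires. Specifically, $2D+1$ wires realize every target exactly ($2D+3$ under symmetric illumination), and $2D$ wires realize almost every target ($D\ge4$ under symmetric illumination). Then, we show that a stack of $2LD+32L^3$ wires controls $L$ beams simultaneously under non-symmetric illumination. Besides, we prove a strong converse for arbitrary geometries: for fixed $L$ and $\delta>0$, with $(2-\delta)LD$ elements, all but an exponentially small fraction of the targets stay at a fixed distance from every reachable response. Hence, the threshold is two elements per mode and per beam, which is quarter-wavelength spacing for one beam. For two-dimensional lattices, the threshold is located between $2$ and $2.21$ elements per mode.

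**Index Terms**—Reconfigurable intelligent surface (RIS), metagrating, mutual coupling, beyond-diagonal RIS, surface wave, degrees of freedom.

## I. Introduction

A conventional, or diagonal, reconfigurable intelligent surface (RIS) terminates each element in its own reactance. Every element must therefore balance its power locally, whereas a general reflected wavefront requires power to move along the surface. Beyond-diagonal RISs (BD-RISs) move this power through tunable interconnections, and their minimal architectures are well understood [1], [2]. A diagonal RIS can only rely on the mutual coupling between its elements.

Metagratings show that this coupling is powerful [3], [4]. Auxiliary evanescent or leaky waves can restore the local power balance, as demonstrated for bianisotropic sheets [5], impedance boundaries [6], [7], and loaded wire arrays [8]–[10]. The closest work is that of Popov, Boust and Burokur [8]. By counting equations and unknowns, they concluded that $2D$ reactively loaded wires per period are required for full control of $D$ propagating orders, and they confirmed this rule on selected patterns.

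However, three questions have remained open.

Firstly, the design equations form a real quadratic system, and a parameter count does not guarantee a real solution. Recent works find the loads numerically [10], [11] or bound the attainable performance from above [12]. To the best of our knowledge, no number of equally spaced elements has been proved sufficient for all targets.

Secondly, a count says nothing about approximate synthesis, which might need far fewer elements on a large surface.

Thirdly, multiuser systems require one configuration to act on several incident waves, and the cost of doing so without interconnections is unknown.

The contributions of this paper are summarized as follows.

- We give a linear-algebraic criterion under which an array realizes every target exactly. A constant load is tuned to a surface wave, and a weak modulation couples that wave to the propagating orders. This mechanism is known from leaky-wave designs [5]–[7]. The new step is to show that it yields exact solutions for all targets and wastes essentially no elements.
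- We prove the rule of [8] for one layer and extend it to $L$ beams. A diagonal RIS then matches every lossless BD-RIS, with the same leading-order number of tunable components as the architectures in [1], [2].
- We prove a strong converse for every array geometry, which shows that the factor two is sharp even for approximate synthesis.

Section II introduces the model, and Section III derives the synthesis criterion. Section IV presents the main results, Section V treats planar lattices, and Section VI concludes the paper.

*Notations:* $(\cdot)^*$ and $(\cdot)^H$ denote conjugation and conjugate transposition, and $j=\sqrt{-1}$. The symbols $\otimes$ and $\odot$ denote the Kronecker and entrywise products. Matrices carry the Frobenius norm and the real inner product $\operatorname{Re}\operatorname{Tr}\{\mathbf X^H\mathbf Y\}$.

## II. System Model

### A. Circuit Model

Consider a reflecting surface of period $\Lambda$ at wavenumber $k=2\pi/\lambda$. The Floquet orders have tangential wavenumbers $\xi_m=\xi_0+2\pi m/\Lambda$. We assume $|\xi_m|\ne k$ for all $m$, and number the orders so that $m=1,\dots,D$ propagate. Let $\beta_m=\sqrt{k^2-\xi_m^2}$ for these orders, and $\gamma_m=\sqrt{\xi_m^2-k^2}$ for the others.

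The illumination is called *symmetric* if $\{\xi_m\}$ is invariant under a change of sign. In this case $\xi_m=-\xi_{D+1-m}$. Normal incidence is an example.

Each period contains $N$ elements with load reactances $\mathbf x\in\mathbb R^N$. The currents $\mathbf c$ and the power-normalized incident and reflected amplitudes $\mathbf a,\mathbf b\in\mathbb C^D$ satisfy

$$
\left(\mathbf B^H\mathbf B+j(\mathbf A+\operatorname{diag}\mathbf x)\right)\mathbf c=2\mathbf B^H\mathbf a,\qquad \mathbf b=\mathbf a-\mathbf B\mathbf c. \tag{1}
$$

Here, the Hermitian matrix $\mathbf A$ is the reactive coupling, and $\mathbf B\in\mathbb C^{D\times N}$ describes radiation.

The matrix on the left of (1) and its adjoint have the same kernel, namely $\ker\mathbf B\cap\ker(\mathbf A+\operatorname{diag}\mathbf x)$. Therefore, (1) is always solvable and $\mathbf b$ is unique. Multiplying (1) by $\mathbf c^H$ and taking real parts gives $\|\mathbf b\|=\|\mathbf a\|$. Thus, $\mathbf b=\mathbf S(\mathbf x)\mathbf a$ with $\mathbf S(\mathbf x)$ unitary.

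### B. Wire Arrays

We adopt the thin-wire model of [4], [8], with the wires in free space above a conducting plane. There are $J$ aligned layers at heights $h_1<\dots<h_J$. Each layer has $N_0>D$ equally spaced wires per period, so that $N=JN_0$.

The mutual impedance of two wires at heights $h,h'$ and lateral offset $\Delta$ is proportional to

$$
\sum_m e^{-j\xi_m\Delta}\,\frac{e^{-j\beta_m|h-h'|}-e^{-j\beta_m(h+h')}}{\beta_m},
$$

where $\beta_m=-j\gamma_m$ for the evanescent orders. Define $[\mathbf f_m]_n=N_0^{-1/2}e^{-j2\pi mn/N_0}$ and $[\mathbf r_m]_i=\sin\beta_mh_i$. After normalization and removal of the Bloch phase, row $m$ of $\mathbf B$ is $\sqrt{2/\beta_m}\,(\mathbf f_m\otimes\mathbf r_m)^H$, and

$$
\mathbf A=\sum_{\kappa\bmod N_0}\mathbf f_\kappa\mathbf f_\kappa^H\otimes\mathbf A_\kappa,\qquad \mathbf A_\kappa=\sum_{m\equiv\kappa}\mathbf A^{(m)}, \tag{2}
$$

with

$$
[\mathbf A^{(m)}]_{i,l}=\begin{cases}\dfrac{2}{\beta_m}\sin(\beta_mh_{\min(i,l)})\cos(\beta_mh_{\max(i,l)}),&1\le m\le D,\\[2mm]
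\dfrac{e^{-\gamma_m|h_i-h_l|}-e^{-\gamma_m(h_i+h_l)}}{\gamma_m},&\text{otherwise.}\end{cases} \tag{3}
$$

Let $\Omega=2\pi N_0/\Lambda$. The diagonal of $\mathbf A_\kappa$ is regularized by summing over $m=\kappa+rN_0$, $|r|\le R$, subtracting $(2/\Omega)\ln R$, and letting $R\to\infty$. The subtracted self-reactance does not depend on $\kappa$ and is absorbed in $\mathbf x$.

The classes $1,\dots,D$ modulo $N_0$ are called *radiating*, and the others *dark*. For one layer at height $h$ and a dark class $\kappa$, write $\mathbf A_\kappa=\chi_\kappa(h)$. The value $h=\infty$ means that the image term is dropped. For a radiating class $m$, let $\psi_m$ be the contribution of its evanescent orders at $h=\infty$.

**Lemma 1.** *Let $h\in(0,\infty]$. Two distinct dark classes satisfy $\chi_\kappa(h)=\chi_{\kappa'}(h)$ if and only if the illumination is symmetric and $\kappa+\kappa'\equiv D+1$. Besides, $\psi_m<\chi_\kappa(\infty)$ for every radiating $m$ and dark $\kappa$.*

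*Proof:* See Appendix A. ∎

### C. Problem Formulation

Let $1\le L\le D$, and let $\mathbf U\in\mathbb C^{D\times L}$ contain $L$ orthonormal incident beams. A *target* is a matrix $\mathbf V\in\mathbb C^{D\times L}$ with orthonormal columns. It is *reachable* if $\mathbf S(\mathbf x)\mathbf U=\mathbf V$ for some $\mathbf x\in\mathbb R^N$. The array is *$L$-universal* if every target is reachable for every $\mathbf U$.

Define $\mathbf P=\mathbf U-\mathbf V$ and $\mathbf Q=-j(\mathbf U+\mathbf V)$. By (1), the target is reachable if and only if there are $\mathbf x$ and $\mathbf C\in\mathbb C^{N\times L}$ with

$$
\mathbf B\mathbf C=\mathbf P,\qquad(\mathbf A+\operatorname{diag}\mathbf x)\mathbf C=\mathbf B^H\mathbf Q. \tag{4}
$$

Since $\mathbf U^H\mathbf U=\mathbf V^H\mathbf V$, the matrix $\mathbf P^H\mathbf Q$ is Hermitian.

## III. Synthesis by Surface-Wave Modulation

Fix a base load $\mathbf x_0$ and let $\mathbf H=\mathbf A+\operatorname{diag}\mathbf x_0$. A *carrier* is a matrix $\mathbf W\in\mathbb C^{N\times L}$ with $\mathbf H\mathbf W=\mathbf 0$ and $\mathbf B\mathbf W=\mathbf 0$. Its columns are resonant, non-radiating currents.

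We look for solutions of (4) that combine a strong carrier with a weak modulation:

$$
\mathbf C=\mathbf W/t+\mathbf G,\qquad\mathbf x=\mathbf x_0+t\mathbf y. \tag{5}
$$

For carriers $\mathbf W$, matrices $\mathbf G$ with $\mathbf B\mathbf G=\mathbf P$, and $\mathbf y\in\mathbb R^N$, define

$$
\mathbf F(\mathbf W,\mathbf G,\mathbf y)=\mathbf H\mathbf G+\operatorname{diag}(\mathbf y)\mathbf W-\mathbf B^H\mathbf Q. \tag{6}
$$

For any $\mathbf W$, let $\mathcal T(\mathbf W)=\{\mathbf E:\mathbf W^H\mathbf E\text{ is Hermitian}\}$. Its orthogonal complement is $\{\mathbf W\boldsymbol\Theta:\boldsymbol\Theta^H=-\boldsymbol\Theta\}$.

**Lemma 2.** *Suppose that $\mathbf F$ vanishes at $(\mathbf W_0,\mathbf G_0,\mathbf y_0)$, that $\mathbf W_0$ has rank $L$, and that the range of the derivative of $\mathbf F$ at this point contains $\mathcal T(\mathbf W_0)$. Then the target is reachable.*

*Proof:* Let $\mathbf F_t=\mathbf F+t\operatorname{diag}(\mathbf y)\mathbf G$. For $t\ne0$, (5) solves (4) whenever $\mathbf F_t=\mathbf 0$. With $\mathbf W_t=\mathbf W+t\mathbf G$, we have

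$$
\mathbf W_t^H\mathbf F_t=\mathbf W_t^H\operatorname{diag}(\mathbf y)\mathbf W_t+t\,\mathbf G^H\mathbf H\mathbf G-t\,\mathbf P^H\mathbf Q. \tag{7}
$$

The right-hand side is Hermitian, so $\mathbf F_t\in\mathcal T(\mathbf W_t)$ always holds.

Let $\Pi$ be the orthogonal projection onto $\mathcal T(\mathbf W_0)$. By the implicit function theorem, $\Pi\mathbf F_t=\mathbf 0$ has a solution for all small $t$, and it tends to the given point as $t\to0$. The space $\mathcal T(\mathbf W)$ depends continuously on $\mathbf W$ at rank $L$. Hence, $\Pi$ is injective on $\mathcal T(\mathbf W_t)$ for small $t$, which gives $\mathbf F_t=\mathbf 0$. ∎

The following criterion does not depend on the target. Define $\mathcal G=\{\mathbf z:\mathbf H\mathbf z\in\operatorname{range}\mathbf B^H\}$.

**Corollary 1.** *Let $\mathbf B$ have rank $D$, and let $\mathbf W$ be a carrier of rank $L$ with columns $\mathbf w_l$. Suppose that every $\mathbf Z=[\mathbf z_1,\dots,\mathbf z_L]$ with columns in $\mathcal G$ and*

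$$
\operatorname{Re}\Big\{\sum_{l=1}^L\mathbf w_l^*\odot\mathbf z_l\Big\}=\mathbf 0 \tag{8}
$$

*has the form $\mathbf W\boldsymbol\Theta$ with $\boldsymbol\Theta$ skew-Hermitian. Then the array is $L$-universal.*

*Proof:* For fixed $\mathbf W$, the map $\mathbf F$ is affine in $(\mathbf G,\mathbf y)$. By (7) at $t=0$, its values lie in $\mathcal T(\mathbf W)$.

A matrix $\mathbf Z$ is orthogonal to all variations in $\mathbf G$ exactly when its columns lie in $\mathcal G$. It is orthogonal to all variations in $\mathbf y$ exactly when (8) holds. By assumption, the linear part of $\mathbf F$ is therefore onto $\mathcal T(\mathbf W)$. Hence, $\mathbf F$ has a zero, and Lemma 2 applies. ∎

## IV. Analysis of the Required Number of Elements

### A. Single-beam Case

**Theorem 1.** *Consider one layer of $N$ equally spaced wires at a height $h$ with $\sin\beta_mh\ne0$ for $m=1,\dots,D$, for example $h<\lambda/2$.*

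1. *If $N\ge2D+3$, the array is $1$-universal. If the illumination is not symmetric, $N\ge2D+1$ suffices.*
2. *Let $N=2D$, with $D\ge4$ if the illumination is symmetric. Then, for every incident beam, almost every target is reachable. In particular, every target can be approximated arbitrarily well.*

*Proof:* Take the constant load $\mathbf x_0=-\chi_0(h)\mathbf 1$ and the carrier $\mathbf f_0$. The matrix $\mathbf H$ is diagonal in the basis $\{\mathbf f_\kappa\}$. By Lemma 1, the only dark classes in its kernel are $0$ and, under symmetric illumination, $D+1$. Therefore,

$$
\mathcal G=\operatorname{span}\{\mathbf f_0,\dots,\mathbf f_{D'}\},
$$

where $D'=D+1$ in the symmetric case and $D'=D$ otherwise.

Since $\mathbf f_0$ is constant, (8) says that $\mathbf z=-\mathbf z^*$. Thus, the Fourier support of $\mathbf z$ is invariant under $\kappa\mapsto-\kappa$. If $N\ge2D'+1$, the only such nonempty subset of $\{0,\dots,D'\}$ modulo $N$ is $\{0\}$. Then $\mathbf z$ is an imaginary multiple of $\mathbf f_0$, and Corollary 1 proves the first claim.

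The second claim is proved in Appendix B. ∎

**Remark 1.** The factor two has a simple origin. A real modulation that couples the carrier to a radiating order also creates the mirror image of that order about the carrier. The $D$ images need $D$ further classes in which they do not radiate.

### B. Multi-beam Case

**Theorem 2.** *Assume that the illumination is not symmetric, and let $N_0\ge2D+32L^2$. There exist arbitrarily large $\tau$ such that the stack of $L$ layers at heights $\tau,2\tau,\dots,L\tau$ is $L$-universal. In particular, $2LD+32L^3$ wires per period suffice.*

*Proof:* See Appendix C. ∎

The geometry in Theorem 2 is fixed, and only the loads depend on the beams. For $L=D$, the stack realizes every unitary matrix. Symmetric illumination is excluded because reciprocity then constrains $\mathbf S(\mathbf x)$.

**Remark 2.** Any lossless BD-RIS has a unitary response. Hence, an $L$-universal diagonal RIS matches it for every performance metric that depends only on $\mathbf S\mathbf U$. For comparison, the optimal BD-RIS architectures on $D$ ports use $2D-1$ tunable components for one stream [1], and $L(2D-2L+1)$ for $L\le D/2$ streams [2]. For fixed $L$, free-space coupling thus replaces the interconnections at no leading-order cost in tunable components.

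### C. Converse

The next result holds for every Hermitian $\mathbf A$ and every $\mathbf B$, and hence for arbitrary element positions.

**Theorem 3.** *Fix $\mathbf U$, and draw $\mathbf V$ uniformly among all targets. For $0<\epsilon\le1/2$,*

$$
\Pr\Big\{\inf_{\mathbf x}\|\mathbf S(\mathbf x)\mathbf U-\mathbf V\|<\epsilon\Big\}\le162^{L(N+D)}\,\epsilon^{\,2LD-L^2-N}. \tag{9}
$$

*Proof:* See Appendix D. ∎

Letting $\epsilon\to0$ shows that almost no target can be approximated arbitrarily well if $N<2LD-L^2$. More importantly, the error does not vanish as the surface grows.

**Corollary 2.** *Let $0<\delta<2$, $N\le(2-\delta)LD$ and $D\ge2L/\delta$. All but a fraction $2^{-\delta LD/2}$ of the targets are at distance at least $\frac12\,162^{-6L/\delta}$ from every reachable response.*

*Proof:* In (9), use $L(N+D)\le3L^2D$ and $2LD-L^2-N\ge\delta LD/2$. ∎

**Corollary 3.** *For one layer with spacing $d$ and height $h<\lambda/2$, the threshold is $d=\lambda/4$. If $d<\lambda/4$, the array is $1$-universal for every sufficiently large period. If $d>\lambda/4$, the fraction of targets reachable to within some fixed error decays exponentially with the period.*

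*Proof:* Use $N=\Lambda/d$ and $|D-2\Lambda/\lambda|\le1$ in Theorem 1 and Corollary 2. ∎

The results are summarized in Table I.

**Table I.** Number of elements per period.

| Setting | Sufficient | Necessary in any geometry |
|---|---|---|
| One beam, almost every target | $2D$ ($D\ge4$ if symmetric) | $2D-1$ |
| One beam, every target | $2D+1$ ($2D+3$ if symmetric) | $2D-1$ |
| $L$ beams, non-symmetric illumination | $2LD+32L^3$ | $2LD-L^2$ |

## V. Extension to Planar Arrays

Consider scalar point scatterers at height $h<\lambda/2$ on a rectangular lattice with spacings $d_1,d_2\le\lambda/2$. The loads are periodic over a rectangular supercell. Equations (1)–(3) then hold with two-dimensional indices and wavevectors $\boldsymbol\xi_m$. The self-reactance is again removed by subtracting a constant from symmetric partial sums.

**Theorem 4.** *If $\lambda^2/d_1^2+\lambda^2/d_2^2>16$ and both sides of the supercell are sufficiently large, the array is $1$-universal for almost every direction of incidence.*

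*Proof:* See Appendix E. ∎

For a square lattice, $d<\lambda/\sqrt8\approx0.354\lambda$ is thus sufficient. On the other hand, a large supercell has about $\pi/\lambda^2$ propagating orders per unit area. By Corollary 2, $d>\lambda/\sqrt{2\pi}\approx0.399\lambda$ is insufficient.

Taking $d_1=\lambda/2$ and $d_2$ slightly below $\lambda/\sqrt{12}$ gives fewer than $2.21$ elements per mode, since $4\sqrt3/\pi<2.21$. The lower bound is $2$.

## VI. Conclusion

We proved that two reactively loaded elements per propagating mode and per beam are asymptotically necessary and sufficient for arbitrary wavefront synthesis with one-dimensionally periodic surfaces. For one beam, the minimum number of elements needed to reach almost every target is $2D-1$ or $2D$, under the assumptions of Theorem 1.

We have not decided the case $N=2D-1$, nor the exact constant for planar lattices. Besides, the results concern lossless elements at one frequency. The construction uses a strong surface wave, and we have not quantified its bandwidth or its sensitivity to losses.

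## Appendix A: Proof of Lemma 1

For $|\xi|>k$, let

$$
\varphi_h(\xi)=\int_0^{2h}e^{-u\sqrt{\xi^2-k^2}}\,du.
$$

This is the diagonal evanescent term in (3). Since $\sqrt{\xi^2-k^2}$ is concave and strictly monotone on each of the two half-lines, $\varphi_h$ is strictly convex on each of them.

The regularized sum $\sum_r\varphi_h(\xi+r\Omega)$ is therefore strictly convex on $(k,\Omega-k)$ and symmetric about $\Omega/2$. The dark classes are represented by $\xi_{D+1},\dots,\xi_{N_0}$, which lie in this interval. Two distinct classes give the same value exactly when $\xi_\kappa+\xi_{\kappa'}=\Omega$. This proves the first claim.

The regularized sum $\psi(\xi)=\sum_{r\ne0}\varphi_\infty(\xi+r\Omega)$ is even and convex on $|\xi|<\Omega-k$, and hence nondecreasing in $|\xi|$. Every dark class has a representative with $k<|\xi|\le\Omega/2$. Thus,

$$
\chi_\kappa(\infty)=\varphi_\infty(\xi)+\psi(\xi)>\psi(\xi_m)=\psi_m.\qquad∎
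$$

## Appendix B: Proof of Theorem 1 for $N=2D$

Keep the base load of Theorem 1, and write $\mathbf U=\mathbf a$ and $\mathbf V=\mathbf b$. Let $\mathbf H\mathbf f_m=\eta_m\mathbf f_m$ and $\rho_m=\sqrt{2/\beta_m}\sin\beta_mh$ for $m=1,\dots,D$.

Expand $y_n=\sum_\nu Y_\nu e^{-j2\pi\nu n/N}$, where $Y_{-\nu}=Y_\nu^*$. In particular, $Y_0$ and $Y_D$ are real. Take the carrier $\mathbf w=\alpha_1\mathbf f_0+\alpha_2\mathbf f_{D+1}$, with $\alpha_2=0$ in the non-symmetric case.

**Radiating classes.** The constraint $\mathbf B\mathbf G=\mathbf P$ fixes the radiating components of $\mathbf G$. The corresponding components of (6) are

$$
F_m=\alpha_1Y_m+\alpha_2Y_{D+1-m}^*-v_m,\qquad m=1,\dots,D, \tag{10}
$$

where

$$
v_m=\mu_m(b_m-b_m^0),\qquad \mu_m=\eta_m/\rho_m-j\rho_m,\qquad b_m^0=a_m\mu_m^*/\mu_m.
$$

Note that $\mu_m\ne0$ and $\|\mathbf b^0\|=1$.

**Non-resonant dark classes.** Each such component of $\mathbf F$ contains its own free component of $\mathbf G$ with a nonzero coefficient. It can therefore be assigned any value.

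**Resonant classes.** In the non-symmetric case, $F_0=\alpha_1Y_0$. In the symmetric case,

$$
F_0=\alpha_1Y_0+\alpha_2Y_{D+1}^*,\qquad F_{D+1}=\alpha_1Y_{D+1}+\alpha_2Y_0,
$$

where $Y_{D+1}=Y_{D-1}^*$ is a free complex variable. If $|\alpha_1|\ne|\alpha_2|$, these expressions are injective in $Y_0$, or in $(Y_0,Y_{D+1})$, respectively. By dimension, they cover the resonant components of $\mathcal T(\mathbf w)$.

We set $Y_0=0$, and also $Y_{D-1}=0$ in the symmetric case. The resonant components then vanish for all $\alpha_1,\alpha_2$. By Lemma 2, it remains to solve (10) under these constraints, with $|\alpha_1|\ne|\alpha_2|$ and with a solution that depends smoothly on $\mathbf v$. The smooth dependence provides the required surjectivity of the derivative.

In the non-symmetric case, if $v_D\ne0$, take $\alpha_1=v_D$ and $Y_m=v_m/v_D$. Then $Y_D=1$ is real.

In the symmetric case, let $\theta=v_2^*v_D-v_{D-1}v_1^*$, and assume $\theta\ne0$ and $|v_2|\ne|v_{D-1}|$. With $\zeta=\theta^*/|\theta|$, take

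$$
\alpha_1=v_2\zeta^*,\qquad\alpha_2=v_{D-1}\zeta,\qquad Y_m=\frac{\alpha_1^*v_m-\alpha_2v_{D+1-m}^*}{|\alpha_1|^2-|\alpha_2|^2}.
$$

Substitution shows that (10) vanishes, that $Y_{D-1}=0$, and that $Y_D=|\theta|/(|\alpha_1|^2-|\alpha_2|^2)$ is real.

In both cases, the excluded vectors $\mathbf v$ are the zeros of a nonzero homogeneous real polynomial. As $\mathbf b$ ranges over the unit sphere, the real multiples of $\mathbf b-\mathbf b^0$ fill a set with nonempty interior. Hence, this polynomial does not vanish identically on the sphere, and the excluded targets have measure zero. ∎

## Appendix C: Proof of Theorem 2

### A. Choice of the Carriers

For a prime $p$, the numbers $2pi+(i^2\bmod p)$, $0\le i<p$, have pairwise distinct nonzero differences [13]. Taking $L\le p\le2L$ and shifting, we obtain integers $n_1,\dots,n_L\in[8L^2,16L^2)$ with the same property.

The classes $\kappa_l=-n_l$ are dark. Write $\chi_\kappa=\chi_\kappa(\infty)$. By Lemma 1, we may order the classes so that $\chi_{\kappa_1}<\dots<\chi_{\kappa_L}$.

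Give all wires of layer $i$ the same load $x_i$, and let $\mathbf H_\kappa=\mathbf A_\kappa+\operatorname{diag}(x_1,\dots,x_L)$. For dark $\kappa$, we have $\mathbf A_\kappa\to\chi_\kappa\mathbf I$ as $\tau\to\infty$.

In this limit, the $L$ equations $\det\mathbf H_{\kappa_l}=0$ have the solution $x_i=-\chi_{\kappa_i}$, with a diagonal invertible Jacobian. For large $\tau$, they therefore have a solution that converges to it. For this solution:

- The kernel of $\mathbf H_{\kappa_l}$ is spanned by a real vector $\boldsymbol\sigma_l$ with $[\boldsymbol\sigma_l]_l=1$, which tends to the unit vector $\mathbf e_l$.
- The matrix $\mathbf H_\kappa$ is invertible for every other dark class, by Lemma 1.

We take $\mathbf w_l=\mathbf f_{\kappa_l}\otimes\boldsymbol\sigma_l$.

### B. Overlap of the Carriers

We claim that $\boldsymbol\sigma_l\odot\boldsymbol\sigma_i\ne\mathbf 0$ for $i>l$ and large $\tau$.

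Let $\gamma$ be the smallest $\gamma_m$ with $m\equiv\kappa_l$. It is attained only once, because the illumination is not symmetric. With $q=e^{-\gamma\tau}$, (3) gives

$$
[\mathbf A_{\kappa_l}]_{i,i'}=\gamma^{-1}q^{|i-i'|}(1+o(1)),\qquad i\ne i'.
$$

Set $\omega_i=q^{-|i-l|}[\boldsymbol\sigma_l]_i$, and divide row $i\ne l$ of $\mathbf H_{\kappa_l}\boldsymbol\sigma_l=\mathbf 0$ by $q^{|i-l|}$. In the limit, only $\omega_i$ and the $\omega_{i'}$ with $i'$ between $l$ and $i$ survive. The limiting system is triangular with nonzero diagonal, so the $\omega_i$ converge. For $i>l$, the limits satisfy

$$
\gamma(\chi_{\kappa_i}-\chi_{\kappa_l})\,\omega_i=\sum_{l\le i'<i}\omega_{i'},\qquad\omega_l=1.
$$

They are positive by induction. Since $[\boldsymbol\sigma_i]_i=1$, the claim follows.

### C. Radiating Classes

For $1\le m\le D$, we use the identity

$$
\sin(\beta h_{\min(i,i')})\cos(\beta h_{\max(i,i')})=\sin\beta h_i\cos\beta h_{i'}-\mathbb 1_{\{i'<i\}}\sin\beta(h_i-h_{i'}).
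$$

It shows that $\mathbf H_m$ is the sum of a matrix with range in $\operatorname{span}\{\mathbf r_m\}$ and a matrix $\mathbf T_m+o(1)$. Here, $\mathbf T_m$ is lower triangular, with diagonal entries $\psi_m-\chi_{\kappa_i}$ and entries $-(2/\beta_m)\sin((i-i')\beta_m\tau)$ below the diagonal.

By Lemma 1, the diagonal entries are nonzero constants, so $\mathbf T_m^{-1}$ is bounded uniformly in $\tau$. Therefore, $\{\mathbf z:\mathbf H_m\mathbf z\in\operatorname{span}\{\mathbf r_m\}\}$ is spanned by a real vector

$$
\mathbf g_m=\mathbf T_m^{-1}\mathbf r_m+o(1).
$$

Entry $i$ of $\mathbf T_m^{-1}\mathbf r_m$ is a trigonometric polynomial in $\beta_m\tau$. It is not identically zero, since it equals $i\beta_m\tau/(\psi_m-\chi_{\kappa_i})+O(\tau^2)$ near $\tau=0$.

The product of these entries over all $i$ and $m$ is thus a nonzero almost periodic function of $\tau$. Consequently, there is a sequence $\tau\to\infty$ along which all entries stay bounded away from zero. For large $\tau$ in this sequence:

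- We have $\mathbf r_m\ne\mathbf 0$ for all $m$, so $\mathbf B$ has rank $D$.
- For every choice of $m_1,\dots,m_L$, the vectors $\boldsymbol\sigma_l\odot\mathbf g_{m_l}=[\mathbf g_{m_l}]_l\mathbf e_l+o(1)$ are linearly independent.
- The vectors $\boldsymbol\sigma_l\odot\boldsymbol\sigma_l=\mathbf e_l+o(1)$ are linearly independent.

### D. Verification of Corollary 1

Any vectors $\mathbf z_l\in\mathcal G$ can be written as $\mathbf z_l=\sum_m\zeta_{ml}\mathbf f_m\otimes\mathbf g_m+\sum_i\Theta_{il}\mathbf w_i$. Condition (8) says that

$$
\sum_{m,l}\zeta_{ml}\,\mathbf f_{m+n_l}\otimes(\boldsymbol\sigma_l\odot\mathbf g_m)+\sum_{i,l}\Theta_{il}\,\mathbf f_{n_l-n_i}\otimes(\boldsymbol\sigma_l\odot\boldsymbol\sigma_i)
$$

has zero real part.

The frequencies $m+n_l$ lie in $\mathcal I=(8L^2,D+16L^2)$, and the frequencies $n_l-n_i$ lie in $(-8L^2,8L^2)$. Since $N_0\ge2D+32L^2$, these two intervals and $-\mathcal I$ are disjoint modulo $N_0$. We can therefore compare the Fourier components separately:

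- A frequency $\nu\in\mathcal I$ gives $\sum_l\zeta_{\nu-n_l,l}\,\boldsymbol\sigma_l\odot\mathbf g_{\nu-n_l}=\mathbf 0$, where $l$ runs over the indices with $1\le\nu-n_l\le D$. Hence, all $\zeta_{ml}$ vanish.
- A frequency $n_l-n_i\ne0$ gives $(\Theta_{il}+\Theta_{li}^*)\,\boldsymbol\sigma_l\odot\boldsymbol\sigma_i=\mathbf 0$.
- The frequency zero gives $\sum_l\operatorname{Re}\{\Theta_{ll}\}\,\boldsymbol\sigma_l\odot\boldsymbol\sigma_l=\mathbf 0$.

Thus, $\mathbf Z=\mathbf W\boldsymbol\Theta$ with $\boldsymbol\Theta$ skew-Hermitian, and Corollary 1 completes the proof. ∎

## Appendix D: Proof of Theorem 3

We use Vitushkin's method of counting grid cubes [14] together with Milnor's bound [15]. The latter states that a real algebraic subset of $\mathbb R^K$ defined by polynomials of degree at most two has at most $2\cdot3^{K-1}$ connected components.

Let $n=2LD$ and $\mathcal R=\{\mathbf S(\mathbf x)\mathbf U:\mathbf x\in\mathbb R^N\}\subset\mathbb R^n$. This set is semialgebraic, has dimension at most $N$, and lies in the ball of radius $\sqrt L$.

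Tile $\mathbb R^n$ by closed cubes of side $\epsilon/\sqrt n$. A *flat* of codimension $i$ is obtained by fixing $i$ coordinates at grid values. After a generic translation of the grid, $\mathcal R$ meets no flat of codimension larger than $N$.

**Number of flats.** Fix $i\le N$ coordinates. A flat can meet $\mathcal R$ only if its vector $\mathbf z$ of fixed values satisfies $1\le e^{n-n\|\mathbf z\|^2/L}$. Summing this Gaussian over the grid bounds the number of such flats by

$$
e^n\left(1+\sqrt{\pi L}/\epsilon\right)^i\le e^n\left(3\sqrt L/\epsilon\right)^N.
$$

There are at most $2^n$ choices of coordinates.

**Number of components.** The intersection of $\mathcal R$ with a flat is a continuous image of the set of $(\mathbf x,\mathbf C)$ that satisfy (1) for the $L$ beams, together with linear constraints. These equations have degree at most two in $(2L+1)N$ real variables. Hence, the intersection has at most $3^{(2L+1)N}$ components.

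**Number of cubes.** For a cube that meets $\mathcal R$, choose a face of least dimension that meets $\mathcal R$, possibly the cube itself. The relative boundary of this face misses $\mathcal R$. Thus, its relative interior contains an entire component of the intersection of $\mathcal R$ with the corresponding flat. The face belongs to at most $2^N$ cubes. Therefore, $\mathcal R$ meets at most

$$
(2e)^n\left(6\sqrt L\cdot3^{2L+1}/\epsilon\right)^N \tag{11}
$$

cubes.

**Probability of a ball.** Every target within $\epsilon$ of $\mathcal R$ is within $r=3\epsilon/2<1$ of the center of one of these cubes. Given the previous columns, column $l$ of $\mathbf V$ is uniform on a unit sphere of dimension $2(D-l)+1$.

A ball of radius $r<1$ cuts this sphere in a cap whose base radius is at most $r$. By monotonicity of the surface area of convex bodies, the cap has probability at most $r^{2(D-l)+1}$. Multiplying over $l$, a ball of radius $r$ has probability at most $r^{2LD-L^2}$.

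Combining this with (11), and using $(3e)^2\le162$ and $18\sqrt L\,9^L\le162^L$, we arrive at (9). ∎

## Appendix E: Proof of Theorem 4

Let $\Gamma$ be the reciprocal lattice of the array. Since $d_1,d_2\le\lambda/2$ and $h<\lambda/2$, the propagating orders occupy distinct classes and $\mathbf B$ has rank $D$.

The covering radius of $\Gamma$ is $\frac k2\sqrt{\lambda^2/d_1^2+\lambda^2/d_2^2}$, which exceeds $2k$. For a large supercell, some Floquet wavevector $\boldsymbol\xi_\kappa$ therefore satisfies $\operatorname{dist}(2\boldsymbol\xi_\kappa,\Gamma)>2k$. Then $2\kappa$ is not a sum of two radiating classes. In particular, $\kappa$ is dark.

Next, we exclude other resonances. The symbol $\chi(\boldsymbol\xi)$ is the regularized sum of $\varphi_h(\|\boldsymbol\xi+\mathbf g\|)$ over $\mathbf g\in\Gamma$. It is real analytic outside the closed discs of radius $k$ centered on $\Gamma$, and its gradient is unbounded near their boundaries.

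Fix a shift $\mathbf s\notin\Gamma$, and consider a component of the set where both $\chi(\boldsymbol\xi)$ and $\chi(\boldsymbol\xi+\mathbf s)$ are defined. Its boundary contains a point that lies on exactly one of the bounding circles. Near this point, one function has unbounded gradient and the other is analytic. Their difference is thus not identically zero on the component, and it vanishes only on a null set.

Only finitely many shifts occur modulo $\Gamma$. Hence, for almost every direction of incidence, the dark classes have distinct values of $\chi$.

Take the constant load $-\chi(\boldsymbol\xi_\kappa)$ and the carrier $\mathbf f_\kappa$. Then $\mathcal G$ is spanned by $\mathbf f_\kappa$ and the radiating Fourier vectors. Condition (8) forces the Fourier support of $\mathbf z$ to be invariant under $m\mapsto2\kappa-m$. By the choice of $\kappa$, this support is contained in $\{\kappa\}$. Thus, $\mathbf z$ is an imaginary multiple of $\mathbf f_\kappa$, and Corollary 1 applies. ∎
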